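\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Problem}[Thm]{Problem}
\newtheorem{Claim}{Claim}[Thm]

\newcommand{\HP}{\mathrm{HP}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\PDS}{\mathrm{PDS}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Pw}{\mathcal{P}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\rs}{{\upharpoonright}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\Fn}{Fn}

\title{\bf Coloring ordinals by reals above $\aleph_\omega$}
\author{Claude}
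\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Fuchino's Homogeneity Principle and Injectivity Principle are
consistent with an arbitrarily large continuum. This answers his question
about $\aleph_{\omega+1}$. If $\CH$ holds and there is no inner model with a
measurable cardinal, both principles are forced by every proper side-by-side
product of a partial ordering of size at most $\aleph_1$, whatever the number
of factors. The hypothesis on inner models is optimal: a failure of the
Homogeneity Principle in a Cohen extension of a model of $\GCH$ is
equiconsistent with a measurable cardinal.
\end{abstract}

\section{Introduction}

In \cite{F}, S.~Fuchino strengthened the principles of I.~Juh\'asz, L.~Soukup
and Z.~Szentmikl\'ossy \cite{JSS} to the Homogeneity Principle $\HP(\kappa)$
and the Injectivity Principle $\IP(\kappa,\lambda)$. His main theorems
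\cite[5.2, 5.7, 5.12, 5.13]{F} say that proper side-by-side products of a small
partial ordering force these principles at every $\aleph_0$-inaccessible
$\kappa$. The restriction comes from the $\Delta$-system lemma and excludes
$\aleph_{\omega+1}$. Accordingly, the global principles $\HP$ and $\IP$ were
obtained only with $2^{\aleph_0}<\aleph_\omega$, and \cite[Problem 5.16]{F}
asks whether the instances at $\aleph_{\omega+1}$ are consistent with
$2^{\aleph_0}>\aleph_\omega$.

J.~Brendle and S.~Fuchino \cite{BF} developed the subject further. They showed
that $\IP(\kappa,\kappa)$ implies $\HP(\kappa)$, and determined the instances
of $\IP$ at $\aleph_2$ in several product extensions. The weaker principle
$C^s(\kappa)$ of \cite{JSS} is known to hold for all regular
$\kappa>\aleph_1$ in Cohen extensions of $L$, by results of Fuchino and Soukup
\cite{FS} and of Shelah (see \cite[Section 1]{BF} and \cite{GS}). We know of no
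earlier model of $\HP(\aleph_{\omega+1})$ with $2^{\aleph_0}>\aleph_\omega$.
We prove the following.

\begin{Thm}\label{main}
Suppose that there is no inner model with a measurable cardinal. Let $P$ be a
proper nice side-by-side product of any number of copies of a nontrivial
partial ordering $Q$. Then $P$ forces $\IP(\kappa,\kappa)$ and $\HP(\kappa)$
for every regular $\kappa>|Q|^{\aleph_0}$. In particular, if $\CH$ holds and
$|Q|\le\aleph_1$, then $P$ forces $\IP$ and $\HP$.
\end{Thm}

Thus $\HP$ and $\IP$ hold after adding any number of Cohen reals, or of
side-by-side Sacks reals, to $L$. We also obtain them, with any prescribed
continuum, over an arbitrary model of $\GCH$ (Corollary~\ref{anyc}). That proof
uses no inner model theory.

In section~\ref{S3} we introduce a polarized substitute for the
$\Delta$-system lemma. In section~\ref{S4} we prove it from the hypothesis of
Theorem~\ref{main}, and in section~\ref{S5} we show that it suffices for the
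forcing argument. Section~\ref{S6} shows that Theorem~\ref{main} is sharp in two
respects. The second parameter of $\IP(\kappa,\kappa)$ cannot be lowered at the
new cardinals. And, starting from a measurable cardinal, the conclusion can
fail for Cohen forcing over a model of $\GCH$.

\section{Preliminaries}\label{S2}

Throughout, $\kappa$ is regular and uncountable,
$S^\kappa_{>\omega}=\{\alpha<\kappa:\cf\alpha>\omega\}$, and $\chi$ is a
sufficiently large regular cardinal. We write $(X_0,\dots,X_{k-1})$ for the set
of injective tuples in $X_0\times\dots\times X_{k-1}$, and $(X)^k$ if all $X_i$
equal $X$. Tuples are nonempty. \emph{Definable} means definable over
$(\Hh(\aleph_1),\in)$ with parameters; one real parameter always suffices. The
principles of \cite{F} are these.

\begin{description}
\item[$\HP(\kappa)$:] For every $f:\kappa\to\Pw(\omega)$ and every definable
set $A$ of injective tuples of reals, one of the following holds.
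\begin{itemize}
\item[(h0)] Some stationary $D\subseteq\kappa$ satisfies $(f[D])^k\subseteq A$
for all $k\ge1$.
\item[(h1)] Some stationary $D_0,\dots,D_{k-1}\subseteq\kappa$, $k\geq 1$,
satisfy $(f[D_0],\dots,f[D_{k-1}])\cap A=\emptyset$.
\end{itemize}
\item[$\IP(\kappa,\lambda)$:] For every $f:\kappa\to\Pw(\omega)$ and every
definable map $g$ from injective tuples of reals to reals, one of the following
holds.
\begin{itemize}
\item[(i0)] Some stationary $D\subseteq\kappa$ satisfies
$|g[(f[D])^k]|<\lambda$ for all $k\ge1$.
\item[(i1)] There are stationary $D_0,\dots,D_{k-1}\subseteq\kappa$, $k\ge1$,
such that $g(\vec x)\ne g(\vec y)$ whenever
$\vec x,\vec y\in(f[D_0],\dots,f[D_{k-1}])$ differ in every coordinate.
\end{itemize}
\end{description}
$\HP_2(\kappa)$ is the version of $\HP(\kappa)$ in which $k=2$ in both
alternatives. The axioms $\HP$, $\IP$ and $\IP^+$ assert $\HP(\kappa)$,
$\IP(\kappa,\kappa)$ and $\IP(\kappa,\aleph_1)$, respectively, for all regular
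$\kappa\ge\aleph_2$. Any of the usual spaces of reals may replace
$\Pw(\omega)$.

\begin{Lemma}[{\cite[Section 2]{BF}, \cite[Lemma 3.1]{F}}]\label{basic}
$\IP(\kappa,\kappa)$ holds if $\kappa>2^{\aleph_0}$. Moreover,
$\IP(\kappa,\kappa)$ implies $\HP(\kappa)$, which implies $\HP_2(\kappa)$.
\end{Lemma}

The cardinal $\kappa$ is \emph{$\aleph_0$-inaccessible} if
$\nu^{\aleph_0}<\kappa$ for all $\nu<\kappa$. For such $\kappa$, the
Erd\H os--Rado $\Delta$-system lemma says that a sequence of countable sets
indexed by a stationary subset of $S^\kappa_{>\omega}$ forms a $\Delta$-system
on a stationary subset (see \cite[Theorem 2.1]{F}).

We call $\kappa$ \emph{almost $\aleph_0$-inaccessible} if it is
$\aleph_0$-inaccessible, or if $\kappa=\mu^+$ where $\mu>\cf\mu=\omega$ and
$\nu^{\aleph_0}<\mu$ for all $\nu<\mu$. Under the Singular Cardinal Hypothesis,
every regular $\kappa>2^{\aleph_0}$ is almost $\aleph_0$-inaccessible
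\cite[Theorem 5.22]{Jech}.

We use freely that stationary subsets of $\kappa$ split into $\kappa$
stationary sets, and that every club of $\kappa$ in a $\kappa$-cc extension
contains a club of the ground model.

\section{Polarized $\Delta$-system Principle}\label{S3}

Let $\langle e_\alpha:\alpha\in T\rangle$ be a sequence of injections from
$\omega$ into a set $I$. For a partial function $u$ from $\omega$ to $I$, a map
$h:I\to\omega_1$ and $\xi<\omega_1$, put
\[
T(u,h,\xi)=\{\alpha\in T: u\subseteq e_\alpha\text{ and }
h(e_\alpha(n))=\xi\text{ for all }n\in\omega\setminus\dom u\}.
\]
\begin{description}
\item[$\PDS(\kappa)$:] For every stationary $T\subseteq S^\kappa_{>\omega}$
and every such sequence, there are $u$ and $h$ such that $T(u,h,\xi)$ is
stationary for all $\xi<\omega_1$.
\end{description}
If $\alpha\in T(u,h,\xi)$, $\beta\in T(u,h,\eta)$ and $\xi\neq\eta$, then the
ranges of $e_\alpha$ and $e_\beta$ meet exactly in $\ran u$. Nothing is
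required of two indices from the same piece.

\begin{Lemma}\label{inacc}
$\PDS(\kappa)$ holds if $\kappa$ is $\aleph_0$-inaccessible.
\end{Lemma}
\begin{proof}
Pass to a stationary set on which the ranges form a $\Delta$-system. Since
$2^{\aleph_0}<\kappa$, we may assume that each $e_\alpha$ enumerates the root by
the same partial function $u$. Split the set into stationary pieces $T_\xi$,
$\xi<\omega_1$, and let $h$ have value $\xi$ on $\ran e_\alpha\setminus\ran u$
for $\alpha\in T_\xi$.
\end{proof}

The next two lemmas replace the $\Delta$-system lemma in section~\ref{S5}. The
first provides countably many small sets in place of a root.

\begin{Lemma}\label{layers}
Let $\kappa$ be almost $\aleph_0$-inaccessible, and let $d_\alpha$,
$\alpha<\kappa$, be countable sets. There are a stationary
$S\subseteq S^\kappa_{>\omega}$ and sets $R_0\subseteq R_1\subseteq\cdots$ with
$|R_m|^{\aleph_0}<\kappa$ such that, for distinct $\alpha,\beta\in S$, the set
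$d_\alpha\cap d_\beta$ is contained in some $R_m$.
\end{Lemma}
\begin{proof}
If $\kappa$ is $\aleph_0$-inaccessible, let every $R_m$ be the root of a
stationary $\Delta$-system. Otherwise $\kappa=\mu^+$ as in the definition, and
$(2^{\aleph_0})^+<\mu$. Let $\cf\alpha=(2^{\aleph_0})^+$. There are at most
$2^{\aleph_0}$ sets of the form $d_\alpha\cap d_\beta$ with $\beta<\alpha$. So
there is $\gamma<\alpha$ such that each of them equals $d_\alpha\cap d_{\beta'}$
for some $\beta'<\gamma$. By Fodor's lemma, one $\gamma$ works for a stationary
set $S$ of such $\alpha$. Write $\gamma$ as an increasing union of sets
$\Gamma_m$, $m<\omega$, of size less than $\mu$, and put
$R_m=\bigcup_{\beta'\in\Gamma_m}d_{\beta'}$.
\end{proof}

\begin{Lemma}\label{boxes}
Assume $\kappa>2^{\aleph_0}$ and $\PDS(\kappa)$. Let
$S\subseteq S^\kappa_{>\omega}$ be stationary, let $e_\alpha:\omega\to I$ be
injective for $\alpha\in S$, and let $\Rr$ be a family of fewer than $\kappa$
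countable subsets of $I$. Then there is a stationary $S'\subseteq S$ with the
following property. For all $a\in\Rr$ and $\alpha_0,\dots,\alpha_{k-1}\in S'$
there are $r_i\subseteq\omega$ and $E_i\subseteq S$, $i<k$, such that, with
$B_i=\bigcup_{\beta\in E_i}e_\beta[\omega\setminus r_i]$:
\begin{itemize}
\item[\rm(a)] $e_{\alpha_i}^{-1}[a]\subseteq r_i$, and
$e_\beta\rs r_i=e_{\alpha_i}\rs r_i$ for all $\beta\in E_i$;
\item[\rm(b)] the sets $B_0,\dots,B_{k-1}$ and
$X=\bigcup_{j<k}\ran e_{\alpha_j}$ are pairwise disjoint;
\item[\rm(c)] for every countable $c$, the set
$\{\beta\in E_i:e_\beta[\omega\setminus r_i]\cap c=\emptyset\}$ is stationary.
\end{itemize}
\end{Lemma}
\begin{proof}
Call $\alpha\in S$ \emph{$a$-good} if there are $r\supseteq e_\alpha^{-1}[a]$
and $h:I\to\omega_1$ such that $S(e_\alpha\rs r,h,\xi)$ is stationary for all
$\xi<\omega_1$. Suppose that the set $T$ of those $\alpha\in S$ which are not
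$a$-good is stationary. Take $u$ and $h$ for $T$ by $\PDS(\kappa)$, and choose
$\xi\notin h[a]$ and $\alpha\in T(u,h,\xi)$. Then
$e_\alpha^{-1}[a]\subseteq\dom u$, so $\alpha$ is $a$-good, a contradiction.
Since $|\Rr|<\kappa$, the set $S'$ of those $\alpha\in S$ which are $a$-good
for all $a\in\Rr$ is stationary.

Let $r_i,h_i$ witness that $\alpha_i$ is $a$-good. As
$\aleph_1^{\aleph_0}<\kappa$, for each $i<k$ and $\xi<\omega_1$ there is a
stationary $E_{i,\xi}\subseteq S(e_{\alpha_i}\rs r_i,h_i,\xi)$ on which
$\beta\mapsto\langle h_j\circ e_\beta:j<k\rangle$ is constant. Put
$B_{i,\xi}=\bigcup_{\beta\in E_{i,\xi}}e_\beta[\omega\setminus r_i]$. Then
$h_i[B_{i,\xi}]\subseteq\{\xi\}$, and $h_j[B_{i,\xi}]$ is countable for every
$j<k$.

Fix a map $\eta\mapsto i(\eta)$ from $\omega_1$ to $k$ which takes each value
uncountably often. Recursively choose $\xi(\eta)<\omega_1$ outside the
countable set
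\[
h_{i(\eta)}\Bigl[X\cup\bigcup_{\zeta<\eta}B_{i(\zeta),\xi(\zeta)}\Bigr].
\]
The sets $B_{i(\eta),\xi(\eta)}$ are then pairwise disjoint and disjoint from
$X$. Put $E_i=\bigcup_{i(\eta)=i}E_{i,\xi(\eta)}$. Now (a) and (b) hold, and
(c) holds because $c$ meets only countably many of the sets
$B_{i(\eta),\xi(\eta)}$.
\end{proof}

The principle can be forced without adding countable sequences. The choice of
$u$ below is the usual one in proofs of the $\Delta$-system lemma by elementary
submodels.

\begin{Prop}\label{prep}
Assume $\CH$, and let $\lambda\ge\aleph_2$ be a cardinal. The partial ordering
of countable partial functions from $\lambda^+$ to $\omega_1$ forces
$\PDS(\kappa)$ for all regular $\kappa$ with $\aleph_2\le\kappa\le\lambda$.
\end{Prop}
\begin{proof}
The forcing is $\sigma$-closed and $\aleph_2$-cc. Let $T$ and
$\langle e_\alpha:\alpha\in T\rangle$ be given in the extension. We may assume
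$I=\kappa$. These objects lie in an intermediate model $W$ generated by at most
$\lambda$ coordinates. After reindexing, the final model is an extension of $W$
by the same forcing.

In $W$, take $N\prec\Hh(\chi)$ of size $\aleph_1$ which is closed under
$\omega$-sequences and contains the given objects. Take $\alpha\in T$ lying in
all clubs of $\kappa$ which belong to $N$, and put
$u=e_\alpha\rs e_\alpha^{-1}[N]$. Then $u\in N$. For countable $c$ let
\[
T_c=\{\beta\in T:u\subseteq e_\beta\text{ and }
e_\beta[\omega\setminus\dom u]\cap c=\emptyset\}.
\]
If $c\in N$, then $\alpha\in T_c\in N$, so $T_c$ is stationary. By elementarity
all $T_c$ are stationary.

Given a condition $p$, an ordinal $\xi<\omega_1$ and a club $C\in W$, choose
$\beta\in C\cap T_{\dom p}$. We can extend $p$ by the value $\xi$ on
$e_\beta[\omega\setminus\dom u]$. So if $h$ is the restriction to $\kappa$ of
the generic function over $W$, each $T(u,h,\xi)$ meets all clubs of $W$. It is
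therefore stationary.
\end{proof}

\section{The principle below a measurable cardinal}\label{S4}

\begin{Thm}\label{core}
Suppose that there is no inner model with a measurable cardinal. Then every
regular $\kappa>2^{\aleph_0}$ is almost $\aleph_0$-inaccessible and satisfies
$\PDS(\kappa)$.
\end{Thm}

We need the following standard facts about Dodd--Jensen mice and the core model
$K$; see \cite{DJ1,DJ2,Dodd}. A \emph{premouse at $\rho$} is a structure
$(J_\alpha[U],\in,U\cap J_\alpha[U])$ with $\alpha>\rho$ in which $U$ is a
normal measure on $\rho$. Iterations of mice are the fine-structural ones.
Subsets of $\rho\times\rho$ are identified with subsets of $\rho$ by G\"odel
pairing.

\begin{itemize}
\item[(k1)] Let $\mm$ be a premouse at $\rho$. Suppose that some subset of
$\rho$ is definable over $\mm$ but is not in $\mm$, and that any countably many
sets in the measure of $\mm$ have a common point. Then $\mm$ is a mouse. A
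transitive structure which embeds elementarily into a mouse is a mouse.
\item[(k2)] The iterates $\mm^i$ of a mouse $\mm=\mm^0$ are mice at ordinals
$\rho^i$. The sequence of the $\rho^i$ is continuous and strictly increasing,
and $\Pw(\rho^i)\cap\mm^i=\Pw(\rho^i)\cap\mm^{i'}$ for $i\le i'$.
\item[(k3)] Any two mice $\mm,\nn$ have iterates at a common ordinal, one of
which is an initial segment of the other. Write $\mm\equiv\nn$ if these are
equal, and $\mm<\nn$ if the first is a proper initial segment of the second.
This defines a prewellordering, in which each mouse is equivalent to its
iterates. If $\mm\equiv\nn$, then one of the two is an iterate of the other.
\item[(k4)] If $\mm<\nn$ are mice at $\rho\le\rho'$, respectively, then $\nn$
contains a subset of $\rho$ which codes $\mm$. Every transitive model of
$\ZFC^-$ containing this code contains $\mm$.
\item[(k5)] If there is a mouse, then every set of ordinals in $K$ belongs to
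mice at arbitrarily large ordinals.
\item[(k6)] If there is no inner model with a measurable cardinal, then every
uncountable set of ordinals is covered by a set in $K$ of the same size, and
the Singular Cardinal Hypothesis holds.
\end{itemize}

The main step is the following lemma. The way its proof finds a sequence of
iteration points is modelled on the proof of the covering lemma. Related lower
bounds were obtained by Koepke \cite{Koepke} for free subsets and by Donder
\cite{Donder} for non-regular ultrafilters.

\begin{Lemma}\label{rigid}
Suppose that there is no inner model with a measurable cardinal, and let
$\mu>\cf\mu=\omega$. There is a set $z$ with the following property. If
$N\prec\Hh(\chi)$ is closed under $\omega$-sequences and $\mu,z\in N$, then there
is $\nu\in N\cap\mu$ such that for every $x\in\mu\setminus N$ some
$h:\mu\to\nu$ in $N$ satisfies $h(x)\notin N$.
\end{Lemma}
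\begin{proof}
By (k6) there is a cofinal $y\subseteq\mu$ in $K$ of order type less than
$\mu$. The function $c:\mu\to\otp(y)$ given by $c(\xi)=\otp(y\cap\xi)$ is in
$K$, and all its fibres are bounded in $\mu$. If mice exist, use (k5) to fix a
mouse $\nn$ at an ordinal above $\mu$ with $c\in\nn$, and put $z=(\nn,c)$.
Otherwise put $z=\emptyset$.

Suppose that the conclusion fails for $N$. Let $\pi:M\to N$ be the inverse of
the transitive collapse, and let $\bar\mu=\pi^{-1}(\mu)$. Then $M$ is closed
under $\omega$-sequences, and $N\cap\mu$ is cofinal in $\mu$.

Given $\nu\in N\cap\mu$, there is $x\in\mu\setminus N$ such that $h(x)\in N$ for
all $h:\mu\to\nu$ in $N$. Put
\[
N[x]=\{h(x):h\in N\text{ is a function with domain }\mu\}.
\]
By the Tarski--Vaught test, $N\prec N[x]\prec\Hh(\chi)$. We have
$N[x]\cap\nu=N\cap\nu$ and $x\in N[x]\setminus N$. The inclusion induces an
elementary embedding of $M$ into the transitive collapse of $N[x]$. If $x'$ is
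the least ordinal in $N[x]\setminus N$, the critical point of this embedding is
$\pi^{-1}(\min(N\cap[x',\mu)))$. It lies in $[\pi^{-1}(\nu),\bar\mu)$.

We can therefore choose elementary embeddings $j_n:M\to M_n$, $n<\omega$, with
$M_n$ transitive, whose critical points $\rho_n$ are cofinal in $\bar\mu$ and
satisfy $(\rho_n^+)^M<\rho_{n+1}$. Let
\[
U_n=\{A\in\Pw(\rho_n)\cap M:\rho_n\in j_n(A)\}.
\]
This is a normal $M$-ultrafilter. It is closed under countable intersections,
because $M$ is closed under $\omega$-sequences. Let $\gamma$ and $\gamma_n$ be
the ordinal heights of $M$ and $M_n$, and let $\tau_n=(\rho_n^+)^{L_\gamma}$.

\begin{Claim}\label{c1}
$\Pw(\rho_n)\cap L_{\gamma_n}\subseteq L_\gamma$ for all but finitely many $n$.
\end{Claim}
If $m>n$, then $j_m$ fixes $\rho_n$ and $\tau_n$, so
$\Pw(\rho_n)\cap L_{\gamma_m}\subseteq L_{\tau_n}\subseteq L_\gamma$. Hence, if
the inclusion in the claim fails for $n$, then $\gamma_m<\gamma_n$ for all
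$m>n$. Infinitely many failures would give a descending sequence of ordinals.
\hfill$\dashv$

\medskip
Discard the finitely many exceptions.

\begin{Claim}\label{c2}
For each $n$ there is a mouse $\mm_n$ at $\rho_n$ such that
$\Pw(\rho_n)\cap\mm_n\subseteq M$ and $\mm_n\notin M$.
\end{Claim}
Write $\rho,\tau,U$ for $\rho_n,\tau_n,U_n$. We first show that $L_\tau$ is
closed under $v\mapsto v\cap U$. If $v\cap\Pw(\rho)\neq\emptyset$, take a
surjection $s:\rho\to v\cap\Pw(\rho)$ in $L_\tau$. The set
\[
b=\{\eta<\rho:s(\eta)\in U\}=\{\eta<\rho:\rho\in j_n(s)(\eta)\}
\]
is in $L_{\gamma_n}$. By Claim~\ref{c1} it is in $L_\gamma$, hence in $L_\tau$.
So $v\cap U=s[b]\in L_\tau$. As $J_\rho[U]=J_\rho$, it follows that
$J_{\rho+1}[U]\subseteq L_\tau\subseteq M$.

If $\Pw(\rho)\cap L[U]\subseteq M$, then $\rho$ is measurable in $L[U]$,
contrary to our hypothesis. So there is a least $\alpha$ with
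$\Pw(\rho)\cap J_{\alpha+1}[U]\not\subseteq M$, and $\alpha>\rho$. Let
$\mm_n=(J_\alpha[U],\in,U\cap J_\alpha[U])$. All subsets of $\rho$ in $\mm_n$
are in $M$, so $\mm_n$ is a premouse. Some subset of $\rho$ definable over
$\mm_n$ is not in $M$. Hence $\mm_n\notin M$, and $\mm_n$ is a mouse by (k1).
\hfill$\dashv$

\medskip
If $n<m$ and $\mm_n<\mm_m$, then by (k4) a code for $\mm_n$ lies in
$\Pw(\rho_m)\cap\mm_m\subseteq M$. This contradicts $\mm_n\notin M$. So the
sequence of the $\mm_n$ is non-increasing in the prewellordering, and there is
$n$ such that $\mm_m\equiv\mm_n$ for all $m\ge n$. By (k3) these $\mm_m$ are
iterates of $\mm_n$. By the continuity in (k2), $\mm_n$ has an iterate $\mm^*$
at $\sup_m\rho_m=\bar\mu$.

Since mice exist, $z=(\nn,c)$. Put $(\bar\nn,\bar c)=\pi^{-1}(z)$. By (k1),
$\bar\nn$ is a mouse at an ordinal above $\bar\mu$, and
$\bar c\in\bar\nn\subseteq M$. If $\mm_n<\bar\nn$, then (k4) again gives
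$\mm_n\in M$. Hence $\bar\nn\le\mm_n\equiv\mm^*$. So $\bar c$ belongs to an
iterate of $\mm^*$, and by (k2) to $\mm^*$ itself. But $\bar c$ maps $\bar\mu$
into a smaller ordinal and has bounded fibres, while $\mm^*$ has a normal
measure on $\bar\mu$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{core}]
The first assertion follows from (k6). By Lemma~\ref{inacc} it remains to treat
$\kappa=\mu^+$, where $\mu>\cf\mu=\omega$ and $\nu^{\aleph_0}<\mu$ for all
$\nu<\mu$. Let $T$ and $\langle e_\alpha:\alpha\in T\rangle$ be given, and put
$d_\alpha=\ran e_\alpha$.

For $\alpha\in T$ the set $d_\alpha\cap\bigcup_{\beta\in T\cap\alpha}d_\beta$ is
covered by the $d_\beta$ with $\beta$ below some $\gamma<\alpha$. By Fodor's
lemma we may shrink $T$ so that the $d_\alpha$ are pairwise disjoint outside a
fixed set of size at most $\mu$. Renaming points, we may assume that $I=\kappa$
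and that the sets $d_\alpha\setminus\mu$, $\alpha\in T$, are pairwise disjoint.
Fix $\ell:T\to(2^{\aleph_0})^+$ with all fibres stationary. Fix
$h_*:\kappa\to(2^{\aleph_0})^+$ with value $\ell(\alpha)$ on
$d_\alpha\setminus\mu$ for each $\alpha\in T$.

Take $N\prec\Hh(\chi)$ of size $2^{\aleph_0}$ which is closed under
$\omega$-sequences and contains all these objects and the set $z$ of
Lemma~\ref{rigid}. Let $\nu$ be given by that lemma. We may assume
$\nu\ge(2^{\aleph_0})^+$. Choose $\alpha\in T$ such that $\ell(\alpha)\notin N$
and $\alpha$ lies in all clubs of $\kappa$ which belong to $N$. Put
$r=e_\alpha^{-1}[N]$ and $u=e_\alpha\rs r$. Then $r,u\in N$.

For each $n\in\omega\setminus r$ there is $h_n:\kappa\to\nu$ in $N$ with
$h_n(e_\alpha(n))\notin N$: use Lemma~\ref{rigid} if $e_\alpha(n)<\mu$, and use
$h_*$ otherwise. Let $\Lambda={}^{\omega\setminus r}\nu$, and define
$H:\kappa\to\Lambda$ by $H(x)=\langle h_n(x):n\in\omega\setminus r\rangle$.
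Then $H\in N$, and $H(e_\alpha(n))\notin N$ for all $n\in\omega\setminus r$.

For $w:\omega\setminus r\to\Lambda$ put
\[
T_w=\{\beta\in T:u\subseteq e_\beta\text{ and }
H\circ e_\beta\rs(\omega\setminus r)=w\}.
\]
There are fewer than $\kappa$ such $w$. So the union of the nonstationary $T_w$
is nonstationary, and it belongs to $N$. Hence the set $T_w$ which contains
$\alpha$ is stationary, and for this $w$ we have $\ran w\cap N=\emptyset$.

Thus for each countable $c\in N$ there is $w$ such that $T_w$ is stationary and
$\ran w\cap c=\emptyset$. By elementarity this holds for all countable $c$.
Recursively choose $w_\xi$, $\xi<\omega_1$, with pairwise disjoint ranges and
with $T_{w_\xi}$ stationary. Put $h(x)=\xi$ if $H(x)\in\ran w_\xi$, and $h(x)=0$
if there is no such $\xi$. Then $T_{w_\xi}\subseteq T(u,h,\xi)$ for all $\xi$.
\end{proof}

\section{Symmetric side-by-side products}\label{S5}

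Let $Q$ be a partial ordering with a largest element $1$ and at least two
elements. For $p:I\to Q$ let $\supp(p)=\{i:p(i)\ne1\}$. For $X\subseteq I$ let
$p\rs X$ agree with $p$ on $X$ and have value $1$ elsewhere. A
\emph{symmetric product of $Q$} is a partial ordering $P$ of countably
supported functions from a set $I$ to $Q$, whose largest element is the
constant function $1$, such that:
\begin{itemize}
\item[(s1)] For every $X\subseteq I$, the map
$p\mapsto(p\rs X,p\rs(I\setminus X))$ is an isomorphism from $P$ onto
$P_X\times P_{I\setminus X}$, where $P_X=\{p\in P:\supp(p)\subseteq X\}$.
\item[(s2)] Every permutation $\sigma$ of $I$ induces an automorphism
$p\mapsto\sigma(p)=p\circ\sigma^{-1}$ of $P$.
\end{itemize}
Finite and countable support products are examples. A nice side-by-side product
in the sense of \cite{F} becomes a symmetric product when each condition is
identified with the sequence of its projections. For a generic filter $G$ we
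write $G_X=G\cap P_X$.

\begin{Thm}\label{forcing}
Let $P$ be a proper symmetric product of $Q$. Suppose that
$\kappa>|Q|^{\aleph_0}$ is almost $\aleph_0$-inaccessible and that
$\PDS(\kappa)$ holds. Then $P$ forces $\IP(\kappa,\kappa)$.
\end{Thm}

The proof copies conditions along isomorphisms of names, as in
\cite{JSS,F,BF}. The difference is that supports of names may now overlap in
$\kappa$ many ways. We first collect some standard facts, for which compare
\cite[Section 5]{F}. Put $\theta=|Q|^{\aleph_0}$. Adapting the terminology of
\cite{F}, we call a name \emph{slim} if it is a countable set of pairs
$\langle\check n,p\rangle$ with $n\in\omega$ and $p\in P$.

\begin{Lemma}\label{facts}
Let $P$ be a proper symmetric product of $Q$ over $I$.
\begin{itemize}
\item[\rm(1)] $P$ is $\theta^+$-cc.
\item[\rm(2)] For $X\subseteq I$, every real in $V[G_X]$ has a slim $P_X$-name.
If $X$ is countable, then $V[G_X]$ has at most $\theta$ reals.
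\item[\rm(3)] Let $I$ be uncountable and $X\subseteq I$ countable. If $p$ forces
a statement about $P_X$-names, then so does $p\rs X$. Hence a real which is
definable over $\Hh(\aleph_1)^{V[G]}$ from reals of $V[G_X]$ belongs to
$V[G_X]$.
\item[\rm(4)] A real in $V[G_X]\cap V[G_Y]$ belongs to $V[G_{X\cap Y}]$.
\end{itemize}
\end{Lemma}
\begin{proof}
(1) By (s1), two conditions which agree on the intersection of their supports
are compatible. Apply the $\Delta$-system lemma at $\theta^+$.

(2) Only countably many conditions occurring in a nice $P_X$-name for a real
belong to $G$. By properness they are covered by a countable set of the ground
model. Restrict the name to this set. For countable $X$ there are at most
$\theta$ slim $P_X$-names.

(3) Suppose that $q\le p\rs X$ forces the negation. Choose $\sigma$ which fixes
$X$ pointwise and moves $\supp(q)\setminus X$ off $\supp(p)$. Then $\sigma(q)$
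also forces the negation, and it is compatible with $p$ by (s1). This is a
contradiction. For the last assertion, $G_X$ decides which integers belong to
the real in question.

(4) By (s1), $G_{X\setminus Y}$ and $G_{Y\setminus X}$ are mutually generic
over $V[G_{X\cap Y}]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{forcing}]
If $I$ is countable, the extension has at most $\theta<\kappa$ reals and
Lemma~\ref{basic} applies. So let $I$ be uncountable.

Let $\dot f$ name a map from $\kappa$ to the reals. Let $g$ denote the map
\[
g(\vec x)=\{n:\Hh(\aleph_1)\models\varphi(n,\vec x,t)\}
\]
of the extension, where $t$ is a real with name $\dot t$. Suppose that $p_0$
forces that (i0) fails for these maps and $\lambda=\kappa$. It suffices to find
$q\le p_0$ forcing (i1). Extending $p_0$, we may assume that $\dot t$ is slim.
Fix a countable $d\subseteq I$ such that $p_0\in P_d$ and $\dot t$ is a
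$P_d$-name.

For $\alpha<\kappa$ choose $p_\alpha\le p_0$ and a slim name $\dot x_\alpha$
with $p_\alpha\Vdash\dot f(\alpha)=\dot x_\alpha$. Choose a countably infinite
$d_\alpha$ with $d\subseteq d_\alpha\subseteq I$ such that
$p_\alpha\in P_{d_\alpha}$ and $\dot x_\alpha$ is a $P_{d_\alpha}$-name. Fix a
bijection $e_\alpha:\omega\to d_\alpha$. Let $S$ and $R_m\subseteq I$,
$m<\omega$, be as in Lemma~\ref{layers}. We may assume $d\subseteq R_0$. Since
$\theta<\kappa$, we may shrink $S$ so that the three objects
\[
p_\alpha\circ e_\alpha,\qquad
\{\langle n,s\circ e_\alpha\rangle:\langle\check n,s\rangle\in\dot x_\alpha\},
\qquad\langle e_\alpha^{-1}[R_m]:m<\omega\rangle
\]
do not depend on $\alpha\in S$. Then for $\alpha,\beta\in S$ and every
permutation $\sigma$ of $I$ with $\sigma\circ e_\alpha=e_\beta$ we have
\begin{equation}\label{iso}
\sigma(p_\alpha)=p_\beta,\qquad\sigma(\dot x_\alpha)=\dot x_\beta,\qquad
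\sigma[d_\alpha\cap R_m]=d_\beta\cap R_m\quad(m<\omega).
\end{equation}
The family $\Rr=\bigcup_m[R_m]^{\le\aleph_0}$ has size less than $\kappa$. Let
$S'\subseteq S$ be given by Lemma~\ref{boxes}.

For $\vec\beta\in S^k$ put $X(\vec\beta)=\bigcup_{i<k}d_{\beta_i}$ and
$X_m(\vec\beta)=X(\vec\beta)\cap R_m$. Let $\Phi(\vec\beta)$ be the statement
\[
g(\dot x_{\beta_0},\dots,\dot x_{\beta_{k-1}})\notin
V[\dot G_{X_m(\vec\beta)}]\quad\text{for all }m<\omega.
\]
By Lemma~\ref{facts}(2), a condition forces $\Phi(\vec\beta)$ if and only if it
forces $g(\dot x_{\beta_0},\dots,\dot x_{\beta_{k-1}})\ne\dot y$ for every $m$
and every slim $P_{X_m(\vec\beta)}$-name $\dot y$.

\setcounter{Thm}{1}\setcounter{Claim}{0}
\begin{Claim}\label{c3}
There are $k\geq 1$, $\vec\alpha\in(S')^k$ and $q^*\in P_{X(\vec\alpha)}$ such
that $q^*\le p_{\alpha_i}$ for all $i<k$ and $q^*\Vdash\Phi(\vec\alpha)$.
\end{Claim}
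The condition $p_0$ does not force that $D=\{\alpha\in S':p_\alpha\in G\}$ is
nonstationary. Otherwise, by the $\kappa$-cc, it would force $D$ to miss a
fixed club $C$ of the ground model, and any $p_\alpha$ with $\alpha\in C\cap S'$
would refute this.

So take a generic $G\ni p_0$ for which $D$ is stationary. As (i0) fails, there
is $k$ such that $g$ takes at least $\kappa$ values on $(f[D])^k$. By
Lemma~\ref{facts}(2), the models $V[G_a]$, $a\in\Rr$, together contain fewer
than $\kappa$ reals. Hence $\Phi(\vec\alpha)$ holds for some
$\vec\alpha\in(D)^k$. Take a condition in $G$ below all $p_{\alpha_i}$ which
forces this, and restrict it to $X(\vec\alpha)$ by Lemma~\ref{facts}(3).
\hfill$\dashv$

\medskip
Choose $m^*$ with $d_{\alpha_i}\cap d_{\alpha_j}\subseteq R_{m^*}$ for all
$i\ne j$. Apply Lemma~\ref{boxes} to $\vec\alpha$ and $a=X_{m^*}(\vec\alpha)$,
obtaining $r_i$, $E_i$ and $B_i$. Put
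\[
Y=\bigcup_{i<k}e_{\alpha_i}[r_i],\qquad Z_i=e_{\alpha_i}[\omega\setminus r_i].
\]
By Lemma~\ref{boxes}(a), $d\subseteq a\subseteq Y$, and $Z_i$ misses $a$. So
$Z_i$ misses $d_{\alpha_j}$ for $j\neq i$. Thus $X(\vec\alpha)$ is the disjoint
union of $Y,Z_0,\dots,Z_{k-1}$.

For $\beta\in E_i$, let $\sigma_{i,\beta}$ exchange $e_{\alpha_i}(n)$ with
$e_\beta(n)$ for each $n\notin r_i$, and fix all other points. By
Lemma~\ref{boxes}(b) this is a permutation, and it moves only points of
$Z_i\cup B_i$. Put
\[
q=q^*\rs Y,\qquad q_{i,\beta}=\sigma_{i,\beta}(q^*\rs Z_i).
\]
Then $q\le p_0$ and $\supp(q_{i,\beta})\subseteq e_\beta[\omega\setminus r_i]$.
Let $G\ni q$ be generic, and put $D_i=\{\beta\in E_i:q_{i,\beta}\in G\}$. We
show that these sets witness (i1).

\begin{Claim}\label{c4}
Each $D_i$ is stationary. If $\vec\beta\in D_0\times\dots\times D_{k-1}$, then
$f(\beta_i)=\dot x_{\beta_i}^G$ for all $i<k$, and $\Phi(\vec\beta)$ holds.
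\end{Claim}
Let $s$ be a condition and $C$ a club of the ground model. By
Lemma~\ref{boxes}(c) there is $\beta\in E_i\cap C$ such that $q_{i,\beta}$ and
$s$ have disjoint supports, and so are compatible. By density $D_i$ meets $C$.
Hence $D_i$ is stationary.

Given $\vec\beta$, let $\sigma$ be the product of the $\sigma_{i,\beta_i}$,
$i<k$. These permutations move pairwise disjoint sets of points, none of them
in $Y$. So $\sigma$ fixes $Y$ pointwise, and
$\sigma\circ e_{\alpha_i}=e_{\beta_i}$ for all $i$. The conditions
$q,q_{0,\beta_0},\dots,q_{k-1,\beta_{k-1}}$ have disjoint supports, and by (s1)
their greatest lower bound is $\sigma(q^*)$. Therefore $\sigma(q^*)\in G$. By
\eqref{iso}, $\sigma(q^*)\le p_{\beta_i}$,
$\sigma(\dot x_{\alpha_i})=\dot x_{\beta_i}$ and
$\sigma[X_m(\vec\alpha)]=X_m(\vec\beta)$ for all $m$. Also
$\sigma(\dot t)=\dot t$, as $d\subseteq Y$. So $\sigma(q^*)$ forces
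$\Phi(\vec\beta)$. \hfill$\dashv$

\medskip
Finally, let $\vec\beta,\vec\beta'\in D_0\times\dots\times D_{k-1}$ satisfy
$f(\beta_i)\ne f(\beta'_i)$ for all $i$. Then $\beta_i\ne\beta_i'$, so
$d_{\beta_i}\cap d_{\beta'_i}$ is contained in some $R_m$. For $i\ne j$,
Lemma~\ref{boxes}(a),(b) give
\[
d_{\beta_i}\cap d_{\beta'_j}\subseteq
e_{\alpha_i}[r_i]\cap e_{\alpha_j}[r_j]\subseteq R_{m^*}.
\]
Hence $X(\vec\beta)\cap X(\vec\beta')\subseteq X_m(\vec\beta)$ for some $m$.
Suppose that $g$ had the same value at $\langle f(\beta_i):i<k\rangle$ and at
$\langle f(\beta'_i):i<k\rangle$. By Claim~\ref{c4} and Lemma~\ref{facts}(3),
this value would lie in both $V[G_{X(\vec\beta)}]$ and $V[G_{X(\vec\beta')}]$.
By Lemma~\ref{facts}(4) it would lie in $V[G_{X_m(\vec\beta)}]$, contrary to
$\Phi(\vec\beta)$. So $q$ forces (i1).
\end{proof}
\setcounter{Thm}{2}

\begin{proof}[Proof of Theorem~\ref{main}]
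For any proper symmetric product, the first assertion follows from
Theorems~\ref{core} and~\ref{forcing} and Lemma~\ref{basic}. If $\CH$ holds and
$|Q|\le\aleph_1$, then $|Q|^{\aleph_0}=\aleph_1$. So the first assertion covers
every regular $\kappa\ge\aleph_2$ of the extension.
\end{proof}

\begin{Cor}\label{anyc}
Assume $\GCH$, and let $\lambda\geq\aleph_2$ be a cardinal of uncountable
cofinality. Some cofinality preserving extension satisfies
$\IP+\HP+2^{\aleph_0}=\lambda$. In particular,
$\HP(\aleph_{\omega+1})+\IP(\aleph_{\omega+1},\aleph_{\omega+1})
+2^{\aleph_0}>\aleph_\omega$ is consistent relative to $\ZFC$.
\end{Cor}
\begin{proof}
First force as in Proposition~\ref{prep}. This preserves cofinalities and adds
no countable sequences. So $\CH$ and $\lambda^{\aleph_0}=\lambda$ still hold,
and all regular $\kappa\ge\aleph_2$ remain almost $\aleph_0$-inaccessible. Now
add $\lambda$ Cohen reals. Theorem~\ref{forcing} gives $\IP(\kappa,\kappa)$ for
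regular $\kappa$ with $\aleph_2\le\kappa\le\lambda$. Lemma~\ref{basic} gives
the rest.
\end{proof}

\section{Optimality}\label{S6}

At an $\aleph_0$-inaccessible $\kappa$, Cohen forcing even gives
$\IP(\kappa,\aleph_1)$ \cite{F}. No such improvement is possible at the
remaining cardinals.

\begin{Prop}\label{sharp}
If $\omega=\cf\mu<\mu\le2^{\aleph_0}$, then $\IP(\mu^+,\mu)$ fails. In
particular, $\IP^+$ implies $2^{\aleph_0}<\aleph_\omega$.
\end{Prop}
\begin{proof}
By Shelah's theorem on scales \cite[Chapter II]{Sh}, there are regular
cardinals $\mu_n$ increasing to $\mu$ and a sequence
$\langle s_\alpha:\alpha<\mu^+\rangle$ which is increasing and cofinal in
$\prod_n\mu_n$ modulo finite sets. Fix distinct reals $y_\xi$, $\xi<\mu$, and
let $f(\alpha)=\langle y_{s_\alpha(n)}:n<\omega\rangle$. For distinct sequences
$x,x'$ of reals, let $g(x,x')$ be a Borel code for the shortest initial segment
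of $x$ which is not an initial segment of $x'$. Let $g$ be constant on tuples
of other lengths.

The map $f$ is injective, and $g$ takes at most $\mu$ values on tuples from
$\ran f$. So (i1) fails.

Suppose that $D$ witnesses (i0). Let $Z$ be the set of all
$s_\alpha\rs(n+1)$, where $\alpha\in D$ and $n$ is the first place at which
$s_\alpha$ differs from some other $s_\beta$, $\beta\in D$. Then $|Z|<\mu$. So
there is $s\in\prod_n\mu_n$ such that $z(n)\le s(n)$ whenever $z\in Z$,
$n\in\dom z$ and $\mu_n>|Z|$. At most $\mu$ points of
$\{s_\alpha:\alpha\in D\}$ are isolated in this set, in the product of the
discrete topologies. Every other point has arbitrarily long initial segments in
$Z$, and so is eventually bounded by $s$. This contradicts the cofinality of
the scale.
\end{proof}

An ultrafilter $U$ on $\mu$ is \emph{uniform} if all its members have size
$\mu$. It is \emph{indecomposable} if every partition of $\mu$ into fewer than
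$\mu$ pieces has countably many pieces whose union is in $U$.

\begin{Thm}\label{fail}
Let $\mu$ be a singular strong limit cardinal of cofinality $\omega$ with
$2^\mu=\mu^+$ which carries a uniform indecomposable ultrafilter. Then for
every $\lambda\ge\mu$, the forcing $\Fn(\lambda\times\omega,2)$ forces
$\neg\HP_2(\mu^+)$. In fact, it adds distinct reals $x_\alpha$,
$\alpha<\mu^+$, such that a fixed Borel $2$-coloring $t$ takes both values on
\[
\{(x_\alpha,x_\beta):\alpha\in D_0,\ \beta\in D_1,\ \beta<\alpha\}
\]
for all unbounded $D_0,D_1\subseteq\mu^+$.
\end{Thm}
\begin{proof}
Put $\kappa=\mu^+$. Enumerate the ultrafilter as $U=\{B_\xi:\xi<\kappa\}$, and
fix cardinals $\mu_m$ increasing to $\mu$. By a Luzin-type diagonalization we
choose nonempty countable sets $d_{\alpha,m}\subseteq\mu\setminus\mu_m$ for
$\alpha<\kappa$ and $m<\omega$ such that, with $d_\alpha=\bigcup_md_{\alpha,m}$:
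\begin{itemize}
\item[(a)] if $\beta<\alpha$, then $d_{\alpha,m}\cap d_\beta=\emptyset$ for all
large $m$;
\item[(b)] if $\xi<\alpha$, then $d_{\alpha,m}\cap B_\xi\ne\emptyset$ for all
large $m$.
\end{itemize}
At stage $\alpha$, write $\alpha$ as an increasing union of sets $\Gamma_m$ of
size less than $\mu$. By uniformity,
$A_m=\mu\setminus(\mu_m\cup\bigcup_{\beta\in\Gamma_m}d_\beta)$ is in $U$. The
sets $A_m$ and $B_\xi$, $\xi\in\Gamma_m$, divide $\mu$ into fewer than $\mu$
atoms. Take countably many atoms whose union is in $U$. Let $d_{\alpha,m}$
consist of one point from each of these atoms which is contained in $A_m$. For
$\xi\in\Gamma_m$ the set $A_m\cap B_\xi$ meets the union, and so contains one
of the chosen atoms. This gives (a) and (b).

We note the following consequence.
\begin{itemize}
\item[(c)] If $E\subseteq\kappa$ is unbounded, then
$\bigcup_{\beta\in E\cap\delta}d_\beta\in U$ for some $\delta<\kappa$.
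\end{itemize}
Indeed, by (b) the set $\bigcup_{\beta\in E}d_\beta$ meets every member of $U$,
so it is in $U$. As a subset of $\mu$, it is already the union over
$E\cap\delta$ for some $\delta<\kappa$.

Fix enumerations $d_{\alpha,m}=\{e_\alpha(m,l):l<\omega\}$. Let
$c_\zeta\in{}^\omega2$, $\zeta<\lambda$, be the Cohen reals, and put
$x_\alpha=\langle c_{e_\alpha(m,l)}:m,l<\omega\rangle$. By (a) the $x_\alpha$
are distinct. For $x,y\in({}^\omega2)^{\omega\times\omega}$ define $t(x,y)$ as
follows. If there is a largest $m$ such that some $x(m,l)$ is an entry of $y$,
take the least such $l$ for this $m$ and put $t(x,y)=x(m,l)(0)$. Otherwise put
$t(x,y)=0$. This map is Borel. Since the $c_\zeta$ are distinct, (a) yields:
\begin{itemize}
\item[(d)] If $\beta<\alpha$ and $d_{\alpha,m}\cap d_\beta\ne\emptyset$, then
there is $\zeta\in\mu\setminus\mu_m$ such that
$t(x_\alpha,x_\beta)=c_\zeta(0)$ is forced.
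\end{itemize}

Let $p$ force that $\dot D_0,\dot D_1$ are unbounded in $\kappa$. By the
$\Delta$-system lemma for finite sets, there are an unbounded
$E_1\subseteq\kappa$ and conditions $p^1_\beta\le p$, $\beta\in E_1$, which
force $\beta\in\dot D_1$ and form a $\Delta$-system with root $p^1\le p$.
Likewise, there are an unbounded $E_0$ and conditions $p^0_\alpha\le p^1$,
$\alpha\in E_0$, which force $\alpha\in\dot D_0$ and form a $\Delta$-system
with root $p^0\le p^1$. Call $\dom(p^i_\alpha)\setminus\dom(p^i)$ the petal of
$p^i_\alpha$. Within each system the petals are pairwise disjoint. After
removing at most $\mu$ indices, we may assume that no petal meets
$(\mu\times\omega)\cup\dom(p^0)$.

By (c), take $\delta$ and $\xi$ with
$B_\xi=\bigcup_{\beta\in E_1\cap\delta}d_\beta$. Choose $\alpha\in E_0$ above
$\delta$ and $\xi$ such that the petal of $p^0_\alpha$ misses
$\bigcup_{\beta\in E_1\cap\delta}\dom(p^1_\beta)$. By (b), choose $m$ so large
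that $d_{\alpha,m}$ meets $B_\xi$ and
$\dom(p^0)\cap(\mu\times\omega)\subseteq\mu_m\times\omega$. There is
$\beta\in E_1\cap\delta$ with $d_{\alpha,m}\cap d_\beta\ne\emptyset$. Let
$\zeta$ be as in (d). Then $p^0_\alpha\cup p^1_\beta$ is a condition below $p$
whose domain does not contain $(\zeta,0)$. It forces $\alpha\in\dot D_0$ and
$\beta\in\dot D_1$, and it can be extended to force either value of
$t(x_\alpha,x_\beta)$.

Hence both alternatives of $\HP_2(\kappa)$ fail for the map
$\alpha\mapsto x_\alpha$ and the set $A=\{(x,y):x\neq y,\ t(x,y)=1\}$.
\end{proof}

\begin{Cor}\label{equi}
The following are equiconsistent over $\ZFC$.
\begin{itemize}
\item[\rm(1)] There is a measurable cardinal.
\item[\rm(2)] $\GCH$ holds, and some Cohen forcing $\Fn(\lambda,2)$ forces
$\neg\HP$.
\item[\rm(3)] $\CH$ holds, and some proper symmetric product of a partial
ordering of size at most $\aleph_1$ does not force $\IP$.
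\end{itemize}
\end{Cor}
\begin{proof}
By Lemma~\ref{basic}, (2) implies (3). By Theorems~\ref{core}
and~\ref{forcing}, (3) implies that there is an inner model with a measurable
cardinal.

For the remaining direction, assume $\GCH$ and let $F$ be a normal measure on
$\mu$. Prikry forcing with $F$ preserves cardinals and $\GCH$, and adds a
cofinal $\omega$-sequence $C$ in $\mu$. In the extension, $F$ extends to a
uniform ultrafilter $U$ on $\mu$. By Theorem~\ref{fail} it suffices to see that
$U$ is indecomposable. This goes back to Prikry \cite{Prikry}; we recall the
argument.

Let $\dot h$ name a map from $\mu$ to some $\nu<\mu$. For each stem $s$ and each
$\zeta$ above $s$, some condition $(s,A_{s,\zeta})$ decides $\dot h(\zeta)$. For
fixed $s$, the value decided is a constant $v_s$ for $F$-almost all $\zeta$. By
normality there is $A\in F$ such that, whenever $\zeta\in A$ and
$s\subseteq\zeta$, the value is $v_s$ and
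$A\setminus(\zeta+1)\subseteq A_{s,\zeta}$. A final segment of $C$ lies in $A$.
So for all large $\zeta\in A\setminus C$, the condition
$(C\cap\zeta,A_{C\cap\zeta,\zeta})$ is in the generic filter, and
$h(\zeta)=v_{C\cap\zeta}$. Thus $h$ takes only countably many values on a set
in $U$.
\end{proof}

Starting from a measurable cardinal, Woodin obtained a model of $\GCH$ in which
$\aleph_\omega$ carries a uniform indecomposable ultrafilter; see the account in
\cite[Section 2]{BG}. By Theorem~\ref{fail}, adding $\aleph_{\omega+1}$ Cohen
reals to that model makes $\HP(\aleph_{\omega+1})$ false. By
Theorem~\ref{main}, adding them to $L$ makes it true.

We end with two questions which our arguments leave open.

\begin{Problem}
Assume $\GCH$, and suppose that some Cohen forcing does not force
$\HP(\aleph_{\omega+1})$. Must $\aleph_\omega$ carry a uniform indecomposable
ultrafilter?
\end{Problem}

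\begin{Problem}
Is $\HP+2^{\aleph_0}>\aleph_\omega$ consistent with
$\cf([\aleph_\omega]^{\aleph_0},\subseteq)>\aleph_{\omega+1}$?
\end{Problem}

\end{document}
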